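\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\dd{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rad}{rad}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\title{Minimax deconvolution of the free Fokker-Planck equation at fixed time}
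\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of the initial density of the free Fokker-Planck equation from the $n$ particles of a Dyson Brownian motion seen at one time $t>0$. We determine the minimax rate on every class of densities whose Fourier transform decays like $e^{-a|\xi|^r}$. The rate depends on a number $\gamma_*\le\sqrt t$, defined by the conformal radius of Biane's subordination domain. If $r>1$, or if $r=1$ and $a>\gamma_*$, the minimax risk is equivalent to $(\log n/2a)^{1/r}/(\pi n)$, as if the initial particles were observed. If $r=1$ and $a<\gamma_*$, it is $n^{-\theta_*+o(1)}$, where $\theta_*<1$ is given by an obstacle problem in the plane. If $r<1$, its logarithm is equivalent to $-2a(\log n/\gamma_*)^r$. A single estimator attains all these rates on the logarithmic scale. We also give an estimator in closed form, with variance of order $(nh)^{-1}(1+e^{2\sqrt t/h}/n)$ at bandwidth $h$. The lower bounds are proved in the matrix model itself, and no tail assumption is made.
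\end{abstract}

AMS 2020: 62G07; 62C20; 60B20; 46L54; 35R30; 31A15

\section{Introduction}

\subsection{Motivations}

The free Fokker-Planck equation
\[
\partial_tp_t(x)=-\partial_x\Big(p_t(x)\ \mathrm{p.v.}\!\int_\R\frac{p_t(y)}{x-y}\,\dd y\Big)
\]
is the heat equation of free probability. Started from a measure $\mu_0$ with density $p$, its solution is the density of the free convolution $\mu_0\boxplus\sigma_t$, where $\sigma_t$ is the semicircle law of variance $t$. Ma\"ida, Nguyen, Pham Ngoc, Rivoirard and Tran \cite{MNPRT} asked how well $p$ can be recovered from the associated system of $n$ particles at a fixed time. They adapted the subordination method of Arizmendi, Tarrago and Vargas \cite{ATV} to reduce the problem to a classical deconvolution by a Cauchy law of parameter $\gamma>2\sqrt t$. Under a tail condition on $p$, their main result \cite[Theorem 4.2]{MNPRT} bounds the variance of the resulting estimator with bandwidth $h$ by $Ce^{2\gamma/h}/n$. On the classes
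\[
\cS(a,r,L)=\Big\{p\text{ density}:\ |p|_{a,r}^2:=\int_\R|p^\star(\xi)|^2e^{2a|\xi|^r}\dd\xi\le L\Big\},
\]
where $p^\star$ is the Fourier transform, this gives for $r>1$, $r=1$ and $r<1$ the respective rates
\begin{equation}\label{eq:old}
\frac1n\,e^{(2\gamma+o(1))(\log n/2a)^{1/r}},\qquad n^{-\frac a{a+\gamma}},\qquad e^{-(2a+o(1))(\log n/2\gamma)^r}.
\end{equation}
They left three questions open: whether $\gamma$ can be lowered, whether the rate is optimal for $r>1$, and how to adapt to unknown smoothness.

The closest other work is that of Tarrago \cite{Tarrago} on unitarily invariant noise. In our setting, and with constants depending on moments, he estimates the convolution of the \emph{empirical} initial spectrum with the Cauchy law of parameter $2\sqrt{2t}$, with mean squared error $O(n^{-2})$. For sample covariance matrices, Deitmar \cite{Deitmar} estimates the population Cauchy transform with error $n^{\epsilon-1}$ on a large domain, and Chhaibi et al.\ \cite{CGKV} prove a Cram\'er-Rao bound in a parametric model. We know of no minimax lower bound that takes the matrix noise of the present model into account. The optimality statements of \cite{MNPRT} for $r\le1$ rest on lower bounds for independent observations with Cauchy errors, such as those of \cite{BT}. Our results show that these do not carry over: none of the rates \eqref{eq:old} is minimax.

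\subsection{Observations}

Let $d_1,\dots,d_n$ be i.i.d.\ with density $p$, let $D=\operatorname{diag}(d_1,\dots,d_n)$, and let
\[
X^n(\tau)=D+H^n(\tau),\qquad\tau\ge0,
\]
where $H^n$ is an independent Hermitian Brownian motion with $\E|H^n(\tau)_{kl}|^2=\tau/n$. The ordered eigenvalues $\lambda_i(\tau)$ of $X^n(\tau)$ do not collide, and they solve Dyson's equation \cite[Section 4.3]{AGZ}
\begin{equation}\label{eq:DBM}
\dd\lambda_i=\frac{\dd B_i}{\sqrt n}+\frac1n\sum_{j\ne i}\frac{\dd\tau}{\lambda_i-\lambda_j},
\end{equation}
with independent standard Brownian motions $B_i$. We write $\mu^n_\tau$ for their empirical measure.

The time $t>0$ is fixed and known. We observe $\lambda(t)=(\lambda_i(t))_{i\le n}$, whose law is denoted by $\PP_p^n$. These are the data used in \cite{MNPRT}. It is equivalent to observe the whole matrix when $D$ is conjugated by an unknown Haar unitary matrix. (If the eigenbasis of $D$ were known, the diagonal of $X^n(t)$ would reveal the $d_i$ up to errors of order $n^{-1/2}$.) With $\cS=\cS(a,r,L)$ and $\|\cdot\|$ the norm of $L^2(\R)$, the minimax risk is
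\[
\cR_n=\inf_{\widehat p}\ \sup_{p\in\cS}\ \E\|\widehat p-p\|^2,
\]
where the infimum runs over all measurable functions of $\lambda(t)$.

\subsection{Contributions}

The answer is expressed through the open sets
\[
\Lambda_p=\Big\{z\in\CC:\ \int_\R\frac{p(\lambda)\,\dd\lambda}{|z-\lambda|^2}>\frac1t\Big\},\qquad \cD_p=\Lambda_p\cup\{\Im z<0\}.
\]
The set $\Lambda_p$ is the region between the graphs of $-v$ and $v$, for a continuous function $0\le v\le\sqrt t$ introduced by Biane \cite{Biane}. For $x\in\Lambda_p$, the conformal radius $\rad(x,\Lambda_p)$ is $|F'(0)|$, where $F$ maps the unit disc conformally onto the component of $x$ and $F(0)=x$.

\begin{definition}
Let $p$ be a continuous density and $a>0$. A subharmonic function $u$ on $\cD_p$ is called $a$-admissible if
\[
u\le0\ \text{ where }\Im z\le-a,\qquad u\le1\ \text{ where }\Im z\le0,\qquad u\le2\ \text{ everywhere}.
\]
Let $U_{p,a}$ be the pointwise supremum of these functions. We set
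\[
\gamma(p)=\frac\pi4\sup_{x\in\Lambda_p\cap\R}\rad(x,\Lambda_p),\qquad \theta_a(p)=\inf_{x\in\Lambda_p\cap\R}U_{p,a}(x).
\]
\end{definition}

The factor $\pi/4$ makes the first formula return $\gamma$ for a strip $\{|\Im z|<\gamma\}$. The levels $j=0,1,2$ correspond to three precisions $n^{-j/2}$ on Cauchy transforms: the a priori bound on the line $\Im z=-a$, the sampling error on the real line, and the matrix noise above $\Lambda_p$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $t,a,r,L>0$ and $\gamma_*=\sup_{p\in\cS}\gamma(p)$. Then $0<\gamma_*\le\sqrt t$, and the following holds as $n\to\infty$.

\noindent(i) If $r>1$, or if $r=1$ and $a>\gamma_*$, then
\[
\cR_n\sim\frac1{\pi n}\Big(\frac{\log n}{2a}\Big)^{1/r}.
\]
(ii) If $r=1$, then $\cR_n=n^{-\theta_*+o(1)}$ with $\theta_*=\inf_{p\in\cS}\theta_a(p)$. We have $\theta_*=1$ if $a\ge\gamma_*$, and $\frac{2a}{a+\gamma_*}\le\theta_*<1$ if $a<\gamma_*$.

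\noindent(iii) If $r<1$, then $\cR_n=\exp\{-(2a+o(1))(\log n/\gamma_*)^r\}$.

\noindent(iv) The estimator $\widetilde p$ of Definition~\ref{def:adaptive}, which does not depend on $(a,r,L)$, satisfies in all cases $\log\sup_{p\in\cS}\E\|\widetilde p-p\|^2\sim\log\cR_n$.
\end{thm}

This answers the three questions of \cite{MNPRT}. The highest frequency that can be recovered is $\log n/\gamma_*$, at least four times the one behind \eqref{eq:old}. Since $\gamma(p)\le\pi t\|p\|_\infty$, the gain is unbounded as $t\to0$. For $r=1$, the number $\gamma_*$ is non-increasing in $a$, so there is a single critical width of analyticity above which the noise costs nothing. Statements (ii)--(iv) are sharp on the logarithmic scale; we do not identify the factors hidden in the $o(1)$.

The estimator $\widetilde p$ is not designed for computation. We therefore also give a closed formula for an unbiased estimator of $p^\star$. It leads to an estimator of $p$ with variance at most
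\[
\frac1{\pi nh}\Big(1+\frac{e^{1+2\sqrt t/h}}n\Big)
\]
for every $p$ (Theorem~\ref{thm:variance}). This improves directly on \cite[Theorem 4.2]{MNPRT}, and it already attains (i) when $r>1$, or when $r=1$ and $a>\sqrt t$.

Several ideas are borrowed. Unbiased estimation by the backward heat flow goes back to Kolmogorov \cite{Kolmogorov}; Th\'epaut and Verzelen \cite{TV} use it, through Hermite polynomials, for Schatten norms. Our upper bounds follow Carleman's method of analytic continuation, and the duality between upper and lower bounds is in the spirit of Donoho and Liu \cite{DL}. The lower bounds use the observable introduced by Bourgade \cite{Bourgade} for the linearization of \eqref{eq:DBM}. Chen and Li \cite{CL} recently compared a noisy spectrum with that of the GOE in total variation, by splitting time into a burn-in, a relaxation and a Gaussian smoothing. Proposition~\ref{prop:gradient} has the same three stages. Here the reference density is general, and we need the exact region of the plane on which the two Cauchy transforms must agree.

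\subsection{Overview of the paper}

Section~\ref{sec:deconv} describes the subordination domain and constructs the estimators. Section~\ref{sec:fluct} shows that the data determine the Cauchy transform of $\mu_0^n$ above $\Lambda_p$ with precision close to $1/n$. The upper bounds of Theorem~\ref{thm:main} are proved in Section~\ref{sec:MISE} and the lower bounds in Section~\ref{sec:lower}. Two technical lemmas are proved in the Appendix.

\paragraph*{Notations:} We write $A\lesssim B$ if $A\le C(\log n)^CB$ for large $n$. Constants $c,C>0$ do not depend on $n$, and in Sections~\ref{sec:fluct} and~\ref{sec:MISE} they are uniform in $p\in\cS$. Densities are identified with measures. For a finite real measure $m$, let $m^\star(\xi)=\int e^{i\xi\lambda}\dd m(\lambda)$, and let $\Pi_\Xi m$ be the function with Fourier transform $m^\star\mathbf 1_{[-\Xi,\Xi]}$. On the upper half-plane $\CC^+$, the Cauchy transform is
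\[
G_m(z)=\int_\R\frac{\dd m(\lambda)}{z-\lambda}=-i\int_0^\infty e^{i\xi z}\,\overline{m^\star(\xi)}\,\dd\xi .
\]
If $|m|_{b,1}<\infty$, the last expression extends $G_m$ to $\{\Im z>-b\}$. We denote by $\|\cdot\|_{[y]}$ the $L^2$ norm on the line $\R+iy$. By Parseval's identity and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:parseval}
\|G_m\|_{[y]}^2=\pi\int_\R e^{-2y|\xi|}|m^\star(\xi)|^2\dd\xi,\qquad |G_m(z)|\le\frac{\|G_m\|_{[y]}}{\sqrt{\Im z-y}}\quad(\Im z>y).
\end{equation}
Finally, $\|p-\Pi_\Xi p\|^2\le Le^{-2a\Xi^r}$ for $p\in\cS$.

\section{Free deconvolution on the whole subordination domain}\label{sec:deconv}

\subsection{The subordination domain}

For a probability measure $\mu$ and $\tau>0$, set
\[
v_{\mu,\tau}(x)=\inf\Big\{y\ge0:\ \int\frac{\dd\mu(\lambda)}{(x-\lambda)^2+y^2}\le\frac1\tau\Big\},\qquad \zeta_{\mu,\tau}(z)=z+\tau G_\mu(z),
\]
and $\Lambda_{\mu,\tau}=\{|\Im z|<v_{\mu,\tau}(\Re z)\}$. Thus $\Lambda_p=\Lambda_{p,t}$. Note that
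\begin{equation}\label{eq:imzeta}
\Im\zeta_{\mu,\tau}(z)=\Im z\,\Big(1-\tau\int\frac{\dd\mu(\lambda)}{|z-\lambda|^2}\Big).
\end{equation}

\begin{thm}[Biane \cite{Biane}]\label{thm:biane}
The function $v=v_{\mu,\tau}$ is continuous. The map $\zeta=\zeta_{\mu,\tau}$ is a conformal bijection from $\{\Im z>v(\Re z)\}=\{z\in\CC^+:\Im\zeta(z)>0\}$ onto $\CC^+$, with inverse $w\mapsto w-\tau G_{\mu\boxplus\sigma_\tau}(w)$. On this set, $G_{\mu\boxplus\sigma_\tau}\circ\zeta=G_\mu$. Moreover
\[
x\longmapsto\zeta(x+iv(x))=x+\tau\int\frac{(x-\lambda)\,\dd\mu(\lambda)}{(x-\lambda)^2+v(x)^2}
\]
is an increasing homeomorphism of $\R$, and $\mu\boxplus\sigma_\tau$ has density $v(x)/(\pi\tau)$ at the point $\zeta(x+iv(x))$.
\end{thm}

Let $A=((x-\lambda)^2+v(x)^2)^{-1}$. Where $v>0$ we have $\int A\,\dd\mu=1/\tau$, and implicit differentiation gives
\begin{equation}\label{eq:vprime}
(v^2)'(x)=-2\,\frac{\int(x-\lambda)A^2\dd\mu}{\int A^2\dd\mu},\qquad |(v^2)'(x)|\le2\Big(\frac{\int A\,\dd\mu}{\int A^2\dd\mu}\Big)^{1/2}\le2\sqrt\tau .
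\end{equation}
Hence $v^2$ is $2\sqrt\tau$-Lipschitz on $\R$. From now on $v=v_{p,t}$ unless stated otherwise. For $\epsilon>0$ we denote by $\Gamma_\epsilon$ the graph of $\sqrt{v^2+\epsilon^2}$. This function is $(\sqrt t/\epsilon)$-Lipschitz and at most $v+\epsilon$.

Each component of $\Lambda_p$ is simply connected and symmetric. It therefore has a conformal map $\varphi$ onto the strip $\{|\Im w|<1\}$ which commutes with conjugation and is increasing on $\R$. The strip has conformal radius $4/\pi$ at real points, so that
\[
\gamma(p)=\sup_{x\in\Lambda_p\cap\R}1/\varphi'(x).
\]
We shall use the three lines theorem, transported by $\varphi$, in the following form. Let $c_0\le c_1$, and let $u$ be subharmonic on such a domain, with $u\le c_1$ everywhere and $u\le c_0$ at real points. Then
\begin{equation}\label{eq:threelines}
u(z)\le c_0+(c_1-c_0)\Im\varphi(z)\qquad\text{for }\Im z\ge0.
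\end{equation}

\begin{lem}\label{lem:geometry}
Let $p$ be a continuous density and let $\gamma\ge\gamma(p)$.

\noindent(i) We have $0<\gamma(p)\le\sup v\le\min(\sqrt t,\pi t\|p\|_\infty)$.

\noindent(ii) There is a subharmonic function $u_\gamma\le1$ on $\cD_p$ which equals $\Im z/\gamma$ where $\Im z\le0$. Moreover $\theta_a(p)\ge\min(1,\frac{2a}{a+\gamma})$.

\noindent(iii) Let $x\in\Lambda_p\cap\R$. If $a<1/\varphi'(x)$, then $U_{p,a}(x)<1$. Also $\limsup_{b\to0}U_{p,b}(x)/b\le2\varphi'(x)$.
\end{lem}

\begin{proof}
(i) The set $\Lambda_p$ contains $\{p>0\}$, and the conformal radius increases with the domain. If $v(x)>0$, then $1/t=\int Ap\le\min(v(x)^{-2},\pi\|p\|_\infty/v(x))$.

(ii) Put $u_\gamma=\Im\varphi$ on $\Lambda_p\cap\CC^+$. Then $u_\gamma$ is continuous on $\cD_p$ and harmonic off $\R$. Across $\R$, its vertical derivative jumps by $\varphi'-1/\gamma\ge0$, so it is subharmonic. With $\gamma'=\max(a,\gamma)$, the function $2(a+\gamma'u_{\gamma'})_+/(a+\gamma')$ is $a$-admissible and equals $2a/(a+\gamma')$ at real points.

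(iii) If $u$ is $a$-admissible, the three lines theorem gives $u\le1+\Im\varphi$ above $\R$, and $u\le1+\Im z/a$ for $-a<\Im z<0$. Averaging over a circle of small radius $\rho$ around $x$, we get $u(x)\le1+\frac\rho\pi(\varphi'(x)-1/a)+O(\rho^2)$, uniformly in $u$. This proves the first claim. If $u$ is $b$-admissible with $b<v(x)$, then \eqref{eq:threelines} applied to $u(\cdot-ib)$ gives $u(x)\le2\Im\varphi(x+ib)$, which proves the second.
\end{proof}

The lemma proves the assertions of Theorem~\ref{thm:main} on the values of $\gamma_*$ and $\theta_*$.

\subsection{Construction of the estimators of $p$}

\paragraph{An explicit estimator.} Let $H'$ be an independent copy of $H^n(t)$ and set
\begin{equation}\label{eq:T}
T_\xi=\E\big[\Tr\exp\big(i\xi(X^n(t)+iH')\big)\ \big|\ X^n(t)\big],\qquad\xi\in\R.
\end{equation}
By unitary invariance, $T_\xi$ depends only on $\lambda=\lambda(t)$. The formula of Br\'ezin and Hikami \cite{BH} states that, for real $c$ and $s=c^2t/n$,
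\[
\E\Tr e^{i\xi(\operatorname{diag}(\lambda)+cH')}=e^{-s\xi^2/2}\sum_je^{i\xi\lambda_j}\prod_{k\ne j}\Big(1+\frac{is\xi}{\lambda_j-\lambda_k}\Big).
\]
Both sides are entire in $c$, and $c=i$ gives the closed form
\[
T_\xi=e^{t\xi^2/(2n)}\sum_{j=1}^ne^{i\xi\lambda_j}\prod_{k\ne j}\Big(1-\frac{it\xi}{n(\lambda_j-\lambda_k)}\Big).
\]
The proofs use only \eqref{eq:T}.

\begin{definition}
For $h>0$, the estimator $\widehat p_h$ is defined by $\widehat p_h^{\,\star}(\xi)=n^{-1}T_\xi\,\mathbf 1_{|\xi|\le1/h}$.
\end{definition}

\paragraph{An adaptive estimator.} Throughout the paper, $\eta=1/\log n$ and $\ell=(\log n)^{23}$. We say that a probability measure $\nu$ is \emph{compatible} with the data, and that a density $q$ \emph{fits} $\nu$, if respectively
\[
\|G_{\nu\boxplus\sigma_t}-G_{\mu^n_t}\|_{[\eta^4]}<\ell/n,\qquad \|G_q-G_\nu\|_{[\eta^4]}<\ell/\sqrt n .
\]
Here $\nu$ is a candidate for $\mu_0^n$ and $q$ is a candidate for $p$.

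\begin{definition}\label{def:adaptive}
Call $b\in\eta\mathbb N\cap[1/\log\log n,\log n]$ feasible if some $q\in\cS(b,1,\log n)$ fits some compatible $\nu$.

\noindent(a) If there is a feasible $b$, let $(\widetilde p,\widetilde\nu)$ be such a pair $(q,\nu)$ for the largest one.

\noindent(b) Otherwise, let $\widetilde\nu$ be any compatible measure and $\widetilde p=\Pi_{\widetilde\Xi}\widetilde\nu$. Here $\widetilde\Xi$ is the largest integer in $[0,\log^2n]$ such that $\|\Pi_{\widetilde\Xi}(\nu-\nu')\|\le n^{-1/\log\log n}$ for all compatible $\nu,\nu'$.

\noindent If no measure is compatible, put $\widetilde p=0$ and $\widetilde\nu=0$.
\end{definition}

Compatibility and fit are strict inequalities between elements of the separable space $L^2(\R+i\eta^4)$. Each choice can thus be made as the first suitable term of a fixed sequence, which makes $\widetilde p$ and $\widetilde\nu$ measurable. We always have $\|\widetilde p\|\lesssim1$.

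\section{Study of the Cauchy transforms}\label{sec:fluct}

\subsection{Fluctuations given the initial condition}

The following lemma is standard; see \cite{DF} and \cite[Section 3.2]{MNPRT}. We give the proof because we need a version which is integrated along a line and uniform in $D$.

\begin{lem}\label{lem:fluct}
Let $D$ be deterministic, $0<\tau\le t$ and $\Delta_\tau=G_{\mu^n_\tau}-G_{\mu_0^n\boxplus\sigma_\tau}$. There is $C=C(t)$ such that, for $n\ge3$ and $0<y\le1/\log n$,
\[
\sup_{\Im z\ge y}\E|\Delta_\tau(z)|^2\le\frac{C}{n^2y^{12}},\qquad \PP\Big(\|\Delta_\tau\|_{[y]}>\frac C{ny^{11/2}}\Big)\le n^{-3}.
\]
\end{lem}

\begin{proof}
Let $\Im z\ge y$, $Q=(z-X^n(\tau))^{-1}$, $G=G_{\mu^n_\tau}(z)$ and $g=\E G$. The Gaussian Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
\Var G\le\frac\tau{n^3}\,\E\sum_i|z-\lambda_i(\tau)|^{-4}.
\end{equation}
Put $w=z-\tau g$, so that $\Im w\ge y$. Gaussian integration by parts gives $\E[H^n(\tau)Q]=\tau\E[GQ]$, that is, $(w-D)\E Q=I_n+\tau\E[(G-g)Q]$. Hence $e=g-G_{\mu_0^n}(w)$ satisfies $|e|\le\tau y^{-2}\sqrt{\Var G}$.

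We have $\zeta_{\mu_0^n,\tau}(w)=z-\tau e$. If $\tau|e|<y/2$, Theorem~\ref{thm:biane} gives $G_{\mu_0^n}(w)=G_{\mu_0^n\boxplus\sigma_\tau}(z-\tau e)$, and so $|\E\Delta_\tau(z)|\le(1+2\tau y^{-2})|e|$. Otherwise $|\E\Delta_\tau(z)|\le2/y\le4\tau y^{-2}|e|$. In both cases $\E|\Delta_\tau(z)|^2\le Cy^{-8}\Var G$, and the first bound follows.

Integrating \eqref{eq:poincare} along $\R+iy$, we get $\E\|\Delta_\tau\|_{[y]}^2\le Cy^{-11}n^{-2}$. By the Hoffman-Wielandt inequality, $\|\Delta_\tau\|_{[y]}$ is a $Cy^{-3/2}n^{-1/2}$-Lipschitz function of $H^n(\tau)$ for the Hilbert-Schmidt norm. By Gaussian concentration, it exceeds its mean by more than $Cy^{-3/2}\sqrt{\log n}/n$ with probability at most $n^{-3}$.
\end{proof}

Let $\cE_n$ be the event that $\mu_0^n$ is compatible and that $p$ fits $\mu_0^n$. In $L^2(\R+i\eta^4)$, the function $G_{\mu_0^n}$ is an average of $n$ i.i.d.\ vectors with mean $G_p$ and norm $\sqrt\pi\,\eta^{-2}$. McDiarmid's inequality and Lemma~\ref{lem:fluct} therefore give, for large $n$ and all $p$,
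\begin{equation}\label{eq:En}
\PP(\cE_n^c)\le n^{-2}.
\end{equation}

\subsection{Going back to the initial time}

\begin{proposition}\label{prop:M}
On $\cE_n$, for every compatible $\nu$, the function
\[
M(x)=\sup\Big\{\big|(G_\nu-G_{\mu_0^n})(x+iy)\big|:\ \sqrt{v(x)^2+\eta^2}\le y\le\sqrt t+2\Big\}
\]
satisfies $\|M\|\lesssim1/n$.
\end{proposition}

\begin{proof}
Let $z=x+iy$ be as in the supremum. With $A$ as in \eqref{eq:vprime}, we have $\int Ap\le1/t$. By Jensen's inequality,
\[
\int\frac{p(\lambda)\,\dd\lambda}{|z-\lambda|^2}\le\int\frac{A}{1+\eta^2A}\,p\le\frac1{t+\eta^2}.
\]
So \eqref{eq:imzeta} gives $\Im\zeta_{p,t}(z)\ge\eta^3/(t+\eta^2)$. On $\cE_n$, \eqref{eq:parseval} gives $|G_{\mu_0^n}(z)-G_p(z)|\lesssim n^{-1/2}$. Thus $w=\zeta_{\mu_0^n,t}(z)$ satisfies $2\eta^4\le\Im w\le\sqrt t+2$ for large $n$. By \eqref{eq:imzeta} and the Cauchy-Schwarz inequality, we also have $|w-z|\le\sqrt t$.

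Let $e=G_{\nu\boxplus\sigma_t}-G_{\mu_0^n\boxplus\sigma_t}$, so that $\|e\|_{[y']}\le2\ell/n$ for all $y'\ge\eta^4$. By Theorem~\ref{thm:biane}, the point $z'=w-tG_{\nu\boxplus\sigma_t}(w)$ satisfies
\[
z'=z-te(w),\qquad\Im z'\ge\Im w,\qquad G_\nu(z')=G_{\mu_0^n}(z)+e(w).
\]
Since $|G_\nu(z)-G_\nu(z')|\le|z-z'|/(\Im z\Im z')$, we get $|G_\nu(z)-G_{\mu_0^n}(z)|\le(1+t\eta^{-5})|e(w)|$. The mean value inequality on the disc of radius $\eta^4$ around $w$ now yields
\[
M(x)^2\lesssim\int_{\eta^4}^{\sqrt t+3}\int_{|x'-x|\le\sqrt t+1}|e(x'+iy')|^2\,\dd x'\dd y'.
\]
It remains to integrate in $x$.
\end{proof}

\section{Upper bounds for the mean integrated squared error}\label{sec:MISE}

\subsection{Theoretical results}

We begin with the explicit estimator.

\begin{thm}\label{thm:variance}
For every $n\ge1$ and $\xi\in\R$, with $y=\sqrt t\,|\xi|$,
\begin{equation}\label{eq:varT}
\E[T_\xi\mid D]=\sum_je^{i\xi d_j},\qquad\Var(T_\xi\mid D)\le\Big(y+\frac{y^2}n\Big)e^{2y+y^2/n}.
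\end{equation}
Consequently, for every density $p$ and every $h\ge\sqrt{t/n}$,
\begin{equation}\label{eq:variance}
\E\|\widehat p_h-\Pi_{1/h}p\|^2\le\frac1{\pi nh}\Big(1+\frac{e^{1+2\sqrt t/h}}n\Big).
\end{equation}
\end{thm}

The risk of $\widehat p_h$ is the sum of this term and of the squared bias, which is at most $Le^{-2ah^{-r}}$. This gives the following rates.

\begin{corollary}\label{cor:explicit}
If $r>1$, or if $r=1$ and $a>\sqrt t$, the choice $1/h=(\log n/2a)^{1/r}$ gives $\sup_{\cS}\E\|\widehat p_h-p\|^2\le(1+o(1))/(\pi nh)$. If $r=1$ and $a\le\sqrt t$, the choice $1/h=\log n/(a+\sqrt t)$ gives a risk $O(n^{-2a/(a+\sqrt t)}\log n)$.
\end{corollary}

To replace $\sqrt t$ by the optimal quantities, we need two stability estimates for analytic continuation from the curved boundary of $\Lambda_p$.

\begin{proposition}\label{prop:obstacle}
Let $p\in\cS(a,1,L)$. On $\cE_n$, if $q\in\cS(a-\eta,1,\log n)$ fits a compatible $\nu$, then
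\[
\|q-p\|+\|G_\nu-G_{\mu_0^n}\|_{[3\eta]}\lesssim n^{-\theta_a(p)/2}.
\]
\end{proposition}

\begin{proposition}\label{prop:band}
Fix $\gamma>0$ and $\epsilon\in(0,1]$, and let $\Xi=O(\log n)$. Assume that $\gamma(p)\le\gamma$. On $\cE_n$, every compatible $\nu$ satisfies
\[
\|\Pi_\Xi(\nu-\mu_0^n)\|\lesssim e^{-c\,\Xi}\,\|G_\nu-G_{\mu_0^n}\|_{[3\eta]}+\frac{e^{(\gamma+2\epsilon)\Xi}}n,\qquad c=\frac{\epsilon^2}{2(\gamma+\epsilon)}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:variance}}

We work conditionally on $D$ and put $s=t/n$. For a complex matrix $Z$, expand $F(Z)=\Tr e^{i\xi(D+Z)}=\sum_{k\ge0}F_k(Z)$ into homogeneous polynomials. By Duhamel's formula,
\[
F_k(Z)=(i\xi)^k\int\Tr\big(e^{i\xi s_0D}Ze^{i\xi s_1D}\cdots Ze^{i\xi s_kD}\big)\,\dd s_1\cdots\dd s_k,
\]
where the integral is over the simplex $\{s_j\ge0,\ s_0+\dots+s_k=1\}$, of volume $1/k!$. Since $D$ is real and diagonal, for $k\ge1$,
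\begin{equation}\label{eq:coeff}
F_k(Z)=\sum_{j_1,\dots,j_k}c_{j_1\dots j_k}Z_{j_1j_2}\cdots Z_{j_kj_1}\qquad\text{with}\quad|c_{j_1\dots j_k}|\le|\xi|^k/k!.
\end{equation}
Also $\sum_k|F_k(Z)|\le ne^{|\xi|\|Z\|_{\rm op}}$, which justifies the exchanges of sums and expectations below.

\step1 Reduction to the Ginibre ensemble. Let $H,H',H''$ be independent copies of $H^n(t)$, and let $Z'=H+iH'$ and $Z''=H+iH''$. Then $\E T_\xi=\E F(Z')$ and $\E|T_\xi|^2=\E F(Z')\overline{F(Z'')}$. We have
\[
\E Z'_{ij}Z'_{kl}=\E Z''_{ij}Z''_{kl}=0,\qquad\E Z'_{ij}\overline{Z''_{kl}}=s\,\delta_{ik}\delta_{jl}.
\]
By Wick's formula, a polynomial in the entries of $(Z',\overline{Z''})$ has the same expectation as in those of $(Z,\overline Z)$, where $Z$ has i.i.d.\ circular complex Gaussian entries of variance $s$. Hence $\E T_\xi=F(0)$ and $\Var T_\xi=\sum_{k\ge1}\E|F_k(Z)|^2$. All mixed moments of $(Z,\overline Z)$ are nonnegative, so \eqref{eq:coeff} gives
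\[
\E|F_k(Z)|^2\le\frac{\xi^{2k}}{(k!)^2}\,\E|\Tr Z^k|^2 .
\]

\step2 Summation. The eigenvalues of $Z/\sqrt s$ form a determinantal process with kernel $\sum_{j<n}(z\bar w)^j/j!$ with respect to the standard complex Gaussian law \cite{Ginibre}. Therefore
\[
s^{-k}\,\E|\Tr Z^k|^2=\sum_{0\le j<n}\frac{(j+k)!}{j!}-\sum_{0\le j<n-k}\frac{(j+k)!}{j!}\le k\,k!\binom{n+k-1}k.
\]
For $0<\rho<1$, the binomial coefficient is at most $\rho^{-k}(1-\rho)^{-n}$. Thus $\Var T_\xi\le(1-\rho)^{-n}xe^x$ with $x=s\xi^2/\rho$. The choice $\rho=y/(n+y)$ gives $x=y+y^2/n$ and $(1-\rho)^{-n}\le e^y$. This proves \eqref{eq:varT}.

For $|\xi|\le1/h$ we have $y^2\le n$. So $\E|n^{-1}T_\xi-p^\star(\xi)|^2\le n^{-1}+2\sqrt t\,h^{-1}n^{-2}e^{1+2y}$, and \eqref{eq:variance} follows from Parseval's identity.\qed

\subsection{Proof of Proposition~\ref{prop:obstacle}}

We use the Ohsawa-Takegoshi theorem \cite{OT} in dimension one. It states that if $\phi$ is subharmonic on a subdomain of the unit disc and finite at $w_0$, there is a holomorphic function $W$ on this domain with $W(w_0)=1$ and $\int|W|^2e^{-\phi}\le Ce^{-\phi(w_0)}$. The integral is with respect to area, and $C$ is absolute.

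Let $\theta=\theta_a(p)\le1$, $g=G_q-G_p$, $g_2=G_\nu-G_{\mu_0^n}$ and $g_1=g-g_2$. By the assumptions and Proposition~\ref{prop:M}, we have $\|g\|_{[\eta-a]}\lesssim1$, and the function
\[
\omega(x)=|g(x+2i\eta-ia)|+\sqrt n\,|g_1(x+i\eta)|+nM(x)
\]
satisfies $\|\omega\|\lesssim1$. We estimate $g_2$ at $z_0=x+3i\eta$. If $v(x)^2\le8\eta^2$, then $|g_2(z_0)|\le M(x)$. In Steps 1 and 2 we assume that $v(x)^2>8\eta^2$.

\step1 A holomorphic weight. Consider the contours
\[
\mathcal C_0=\R+i(2\eta-a),\qquad\mathcal C_1=\R+i\eta,\qquad\mathcal C_2=\Gamma_{2\eta},
\]
oriented from left to right. The height of $\mathcal C_2$ at $x$ exceeds $\sqrt{12}\,\eta$. Hence $z_0$ lies between $\mathcal C_1$ and $\mathcal C_2$, at distance at least $c\eta^2$ from the three contours.

Choose an $a$-admissible $u$ with $u(x)\ge\theta-\eta$, and let $\widetilde u=u(\cdot-3i\eta)$ on $\widetilde\cD=\cD_p+3i\eta$. With $z_1=x+i(\sqrt t+2)$, the map $z\mapsto1/(z-z_1)$ sends $\widetilde\cD$ into the unit disc. The Ohsawa-Takegoshi theorem with $\phi=\widetilde u\log n$ gives a holomorphic $W$ on $\widetilde\cD$ such that
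\[
W(z_0)=1,\qquad\int_{\widetilde\cD}\frac{|W|^2\,n^{-\widetilde u}}{|z-z_1|^4}\le Cn^{-\theta}.
\]
Since $v^2$ is Lipschitz, $v$ is H\"older of exponent $1/2$. So, for large $n$, each disc of radius $\eta^3$ centered on or below $\mathcal C_2$ lies in $\widetilde\cD$. On those centered on $\mathcal C_j$ we have $\widetilde u\le j$. By the mean value inequality, $W$ has polynomial growth between $\mathcal C_0$ and $\mathcal C_2$, and
\[
|W(z)|\lesssim(1+|\Re z-x|)^2\,n^{(j-\theta)/2},\qquad z\in\mathcal C_j,\quad j=0,1,2.
\]

\step2 Cauchy's formula. Let $k(z)=W(z)e^{-(z-z_0)^2}/(2\pi i(z-z_0))$. Then $\int_{\mathcal C_0}gk=\int_{\mathcal C_1}gk$ and $\int_{\mathcal C_1}g_2k-\int_{\mathcal C_2}g_2k=g_2(z_0)$. It follows that
\[
|g_2(z_0)|=\Big|\int_{\mathcal C_0}gk-\int_{\mathcal C_1}g_1k-\int_{\mathcal C_2}g_2k\Big|\lesssim n^{-\theta/2}\int_\R e^{-(x'-x)^2/2}\,\omega(x')\,\dd x'.
\]

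\step3 Conclusion. Young's inequality gives $\|g_2\|_{[3\eta]}\lesssim n^{-\theta/2}$. The same bound holds for $g$, because $\|g_1\|_{[3\eta]}\lesssim n^{-1/2}$. Splitting the integral in \eqref{eq:parseval} at $|\xi|=\log n/(2a)$, we obtain
\[
\|q-p\|\le C\|g\|_{[3\eta]}+Cn^{-1/2}\|g\|_{[\eta-a]}\lesssim n^{-\theta/2}.
\]
This ends the proof.\qed

\subsection{Proof of Proposition~\ref{prop:band}}

Let $\varphi$ now denote the symmetric conformal map of the enlarged domain $\{|\Im z|<v(\Re z)+\epsilon\}$ onto the strip $\{|\Im w|<1\}$. With $u_\gamma$ from Lemma~\ref{lem:geometry}, the function $(\gamma u_\gamma(z-i\epsilon)+\epsilon)/(\gamma+\epsilon)$ is subharmonic and at most $1$ on this domain. It equals $\Im z/(\gamma+\epsilon)$ where $\Im z<\epsilon$. By \eqref{eq:threelines}, $\Im\varphi(z)\ge\Im z/(\gamma+\epsilon)$ for $0\le\Im z<\epsilon$.

Put $N=(\gamma+2\epsilon)\Xi$ and $\Theta=e^{-iN\varphi}$. Then $|\Theta|=1$ on $\R$ and $|\Theta|\le e^N$ everywhere. By symmetry, $|\Theta|\le e^{-N\epsilon/(2\gamma+2\epsilon)}$ on $\R-i\epsilon/2$.

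Let $P_+$ be the orthogonal projection of $L^2(\R)$ onto the Hardy space of $\CC^+$, and $P_-=I-P_+$. Let $g=(G_\nu-G_{\mu_0^n})(\cdot+3i\eta)$, and let $f$ be any function of the form $\int_0^\Xi e^{i\xi z}\alpha(\xi)\dd\xi$ with $\|f\|=1$. We have
\[
|\langle g,f\rangle|=|\langle\Theta g,\Theta f\rangle|\le\|g\|\,\|P_+(\Theta f)\|+\|P_-(\Theta g)\|.
\]
By the Paley-Wiener theorem in the strip $\{|\Im z|<\epsilon\}$,
\[
\|P_+(\Theta f)\|\le\|\Theta f\|_{[-\epsilon/2]}\le e^{\epsilon\Xi/2-N\epsilon/(2\gamma+2\epsilon)}=e^{-c\,\Xi}.
\]
Next, $\|P_-(\Theta g)\|$ is the supremum of $|\int_\R\Theta gk|$ over rational functions $k$ of norm one in the Hardy space. We move the contour to $\Gamma_{\epsilon/2}$. On this curve $|g(z)|\le M(\Re z)$ for large $n$. The mean value inequality on discs of radius $\epsilon/2$ gives $\int_{\Gamma_{\epsilon/2}}|k|^2|\dd z|\le C$. Hence $\|P_-(\Theta g)\|\le Ce^N\|M\|\lesssim e^N/n$.

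Finally, $\sup_f|\langle g,f\rangle|\ge e^{-3\eta\Xi}\|\Pi_\Xi(\nu-\mu_0^n)\|$, and $\eta\Xi$ is bounded.\qed

\subsection{Conclusion: the upper bounds of Theorem~\ref{thm:main}}

By \eqref{eq:En}, the event $\cE_n^c$ contributes $o(1/n)$ to the risk of any estimator of norm $\lesssim1$. We thus work on $\cE_n$.

\medskip\noindent\textbf{Case $r=1$.} For large $n$, the pair $(p,\mu_0^n)$ shows that some $b\ge a-\eta$ is feasible. Proposition~\ref{prop:obstacle} applies to $(\widetilde p,\widetilde\nu)$ and gives $\E\|\widetilde p-p\|^2\lesssim n^{-\theta_a(p)}\le n^{-\theta_*}$.

Suppose moreover that $a>\gamma_*$. Then $\theta_*=1$, so $\|G_{\widetilde\nu}-G_{\mu_0^n}\|_{[3\eta]}\lesssim n^{-1/2}$. Take $\Xi=\log n/(2a)$, and $\epsilon$ with $\gamma_*+2\epsilon<a$. Proposition~\ref{prop:band} gives $\|\Pi_\Xi(\widetilde\nu-\mu_0^n)\|=o(n^{-1/2})$. Since $\E\|\Pi_\Xi\mu_0^n-p\|^2\le\Xi/(\pi n)+L/n$, the estimator $\Pi_\Xi\widetilde\nu$ attains the bound in (i).

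\medskip\noindent\textbf{Case $r>1$.} The bound in (i) is given by Corollary~\ref{cor:explicit}. Moreover $\cS\subset\cS(\sqrt t,1,L')$ for some $L'$, and $\theta_{\sqrt t}(p)=1$ by Lemma~\ref{lem:geometry}. So the previous case gives $\E\|\widetilde p-p\|^2\lesssim1/n$.

\medskip\noindent\textbf{Case $r<1$.} Let $\Xi=\lfloor\log n/(\gamma_*+3\epsilon)\rfloor$. Since $\|G_\nu-G_{\mu_0^n}\|_{[3\eta]}\lesssim1$, Proposition~\ref{prop:band} gives $\|\Pi_\Xi(\nu-\mu_0^n)\|\le n^{-c'}$ for some $c'>0$ and all compatible $\nu$. By \eqref{eq:parseval}, if $q$ fits $\nu$ then $\|\Pi_{\log^2n}(q-\nu)\|\lesssim n^{-1/2}$. In case (a) of Definition~\ref{def:adaptive}, we separate the frequencies below and above $\Xi$ and get
\[
\|\widetilde p-p\|\lesssim n^{-c'}+n^{-1/2}+e^{-\Xi/\log\log n}+e^{-a\Xi^r}.
\]
In case (b), we have $\widetilde\Xi\ge\Xi$, and so $\|\widetilde p-p\|\lesssim n^{-1/\log\log n}+n^{-1/2}+e^{-a\Xi^r}$. In both cases the last term dominates. As $\epsilon$ is arbitrary, this is the bound in (iii).

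Statement (iv) follows from these three cases and from the lower bounds of the next section.

\section{Lower bounds for the mean integrated squared error}\label{sec:lower}

The main step is a converse to Proposition~\ref{prop:M}. A small perturbation of $p$ cannot be detected if its Cauchy transform is somewhat smaller than $1/n$ outside a compact subset of $\Lambda_p$.

\begin{thm}\label{thm:TV}
Let $p$ be a positive $C^1$ density on $\R$, and let $K\subset\Lambda_p$ be compact. Let $\psi_n$ be real $C^2$ functions supported in a fixed compact set, and
\[
\kappa_n=\|\psi_n\|_{C^2}+n\sup_{z\in\CC^+\setminus K}|G_{\psi_n}(z)|.
\]
If $\kappa_n(\log n)^A\to0$ for every $A$, then the total variation distance between $\PP^n_p$ and $\PP^n_{p-\psi_n'}$ tends to $0$.
\end{thm}

We shall reduce its proof to the following setting.
\begin{itemize}
\item[(C)] The density $p$ is supported on $J=[-R,R]$, and it is $C^1$ and positive on $J$. The compact set $K$ contains a neighbourhood of $J$ in $\CC$, and $K\subset\Lambda_{p,t_1}$ for some $t_1<t$.
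\end{itemize}

\subsection{Sensitivity of the Dyson Brownian motion to its initial condition}

In this subsection we assume (C), and $d=(d_1,\dots,d_n)$ is deterministic. We call $d$ \emph{regular} if its entries are distinct and the quantile functions of $\mu_0^n$ and $p$ differ by at most $(\log n)^{-15}$. Fix a Borel set $\mathcal A\subset\R^n$, and let $\Phi_\tau(d)$ be the probability that $\lambda(\tau)\in\mathcal A$. The function $\Phi_\tau$ is symmetric. It is the convolution of a $[0,1]$-valued function with the Gaussian law of the diagonal of $H^n(\tau)$, so it is smooth and
\begin{equation}\label{eq:smoothing}
|\nabla\Phi_\tau|_2\le\sqrt{n/\tau}.
\end{equation}

\begin{proposition}\label{prop:gradient}
Uniformly in $\mathcal A$, in regular $d$ and in $V\in\R^n$,
\[
|V\cdot\nabla\Phi_t(d)|\lesssim\mathcal B(d,V):=|V|_\infty+\sup_{z\in\CC^+\setminus K}\Big|\sum_i\frac{V_i}{z-d_i}\Big|.
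\]
\end{proposition}

The proof uses the fact that no eigenvalue is isolated after time $t_1$. This is the content of the next lemma, proved in the Appendix.

\begin{lem}\label{lem:isolated}
Let $y=(\log n)^{-5}$. For large $n$, regular $d$ and each $\tau\in[t_1,t]$, with probability at least $1-2n^{-3}$, we have for all $i$
\[
|\lambda_i(\tau)|\le R+2\sqrt t+1,\qquad\frac1n\sum_j\frac1{(\lambda_i(\tau)-\lambda_j(\tau))^2+y^2}\ge\log^2n.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
We may assume that $d_1<\dots<d_n$. Write $\mathcal B=\mathcal B(d,V)$ and $t_2=(t_1+t)/2$, and let $y$ be as in Lemma~\ref{lem:isolated}.

\step1 Linearization. Solve \eqref{eq:DBM} from $d+\epsilon V$ with the same Brownian motions for all $\epsilon$. As there is no collision, the derivative $w(\tau)$ of the solution at $\epsilon=0$ exists, and
\[
\dot w_i=-\frac1n\sum_{j\ne i}\frac{w_i-w_j}{(\lambda_i-\lambda_j)^2},\qquad w(0)=V.
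\]
By the maximum principle, $|w(\tau)|_\infty\le|V|_\infty$. The drift in \eqref{eq:DBM} is the gradient of a concave function on the Weyl chamber, so the flow does not increase Euclidean distances. The Markov property at time $t_2$, \eqref{eq:smoothing} and dominated convergence give
\[
|V\cdot\nabla\Phi_t(d)|\le\sqrt{n/(t-t_2)}\ \E|w(t_2)|_2 .
\]
It is thus enough to show that $\E|w(t_2)|_2^2\lesssim\mathcal B^2/n$.

\step2 Local averages of $w$. Following \cite{Bourgade}, let $f_\tau(z)=\sum_iw_ir_i$ with $r_i=(z-\lambda_i(\tau))^{-1}$. Using $r_i-r_j=(\lambda_i-\lambda_j)r_ir_j$, the drift of $f_\tau(z)$ in It\^o's formula is
\[
\frac1n\sum_{i\ne j}w_i\frac{r_i^2-r_ir_j}{\lambda_i-\lambda_j}+\frac1n\sum_iw_ir_i^3=\frac1n\sum_{i,j}w_ir_i^2r_j .
\]
Hence
\[
\dd f_\tau(z)=-G_{\mu^n_\tau}(z)f_\tau'(z)\,\dd\tau+n^{-1/2}\sum_iw_ir_i^2\,\dd B_i .
\]
Fix $\tau\in[t_1,t]$ and $z$ with $\Im z\ge y/2$. Let $z_0=z-\tau G_{\mu_0^n\boxplus\sigma_\tau}(z)$ and $z_s=z_0+sG_{\mu_0^n}(z_0)$ for $0\le s\le\tau$. By Theorem~\ref{thm:biane}, $z_\tau=z$, $\Im z_s\ge y/2$ and $\dot z_s=G_{\mu_0^n\boxplus\sigma_s}(z_s)$. With $\Delta_s$ as in Lemma~\ref{lem:fluct}, we get
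\[
f_\tau(z)=f_0(z_0)-\int_0^\tau\Delta_s(z_s)f_s'(z_s)\,\dd s+\frac1{\sqrt n}\sum_i\int_0^\tau\frac{w_i\,\dd B_i}{(z_s-\lambda_i)^2}.
\]
Since $|f_s'(z_s)|\le4n|V|_\infty/y^2$, Lemma~\ref{lem:fluct} and It\^o's isometry show that the last two terms have second moments $\lesssim|V|_\infty^2$.

Let us check that $z_0\notin K$. By compactness, there is $c>0$ such that $t_1\int(|z'-\lambda|^2+c)^{-1}p(\lambda)\dd\lambda>1+c$ for all $z'\in K$. As $d$ is regular, $t_1\int|z'-\lambda|^{-2}\dd\mu_0^n>1$ on $K$ for large $n$. On the other hand, $\tau\int|z_0-\lambda|^{-2}\dd\mu_0^n<1$ by \eqref{eq:imzeta}.

So $|f_0(z_0)|\le\mathcal B$, and $\E|f_\tau(z)|^2\lesssim\mathcal B^2$. By the mean value inequality on discs of radius $y/2$,
\[
\E F_\tau^2\lesssim\mathcal B^2,\qquad\text{where}\quad F_\tau=\sup_{|x|\le R+2\sqrt t+1}|f_\tau(x+iy)|.
\]

\step3 Relaxation. Let $Y=|w|_2^2$ and $a_{ij}=n^{-1}((\lambda_i-\lambda_j)^2+y^2)^{-1}$. Then
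\[
-\dot Y=\frac1n\sum_{i\ne j}\frac{(w_i-w_j)^2}{(\lambda_i-\lambda_j)^2}\ge\sum_{i,j}a_{ij}(w_i-w_j)^2=2\sum_iw_i^2\sum_ja_{ij}+\frac2{ny}\sum_iw_i\Im f_\tau(\lambda_i+iy).
\]
On the event of Lemma~\ref{lem:isolated}, the right-hand side is at least
\[
2Y\log^2n-\frac{2\sqrt Y\,F_\tau}{\sqrt n\,y}\ \ge\ Y\log^2n-\frac{F_\tau^2}{ny^2}.
\]
Outside this event we use $\dot Y\le0$ and $Y\le n\mathcal B^2$. Gronwall's lemma on $[t_1,t_2]$, followed by taking expectations, gives
\[
\E Y(t_2)\le n\mathcal B^2e^{-(t_2-t_1)\log^2n}+\int_{t_1}^{t_2}\Big(\frac{\E F_\tau^2}{ny^2}+\frac{2\mathcal B^2\log^2n}{n^2}\Big)\dd\tau\lesssim\frac{\mathcal B^2}n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TV}}

\step1 Reduction to (C). By compactness and monotone convergence, there are $t_1<t$ and $J=[-R,R]$ such that $t_1\int_J|z-\lambda|^{-2}p(\lambda)\dd\lambda>1$ on $K$. We may assume that the supports of the $\psi_n$ lie in the interior of $J$. Let $\alpha=\int_Jp$.

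The set of indices $i$ with $d_i\in J$, and the values of the other $d_i$, have the same law under $p$ and under $p-\psi_n'$. We condition on them, and consider the principal block of $X^n(t)$ indexed by this set, of size $n'$. The off-diagonal block is independent of it and unitarily invariant. So the spectrum of $X^n(t)$ is obtained from the spectrum of the principal block by a Markov kernel which is the same under both hypotheses.

This block follows our model in dimension $n'$ at time $tn'/n$, with initial density $p\mathbf 1_J/\alpha$ or $(p-\psi_n')\mathbf 1_J/\alpha$. Fix $t'\in(t_1,t)$. With probability tending to one, $tn'/n\ge\alpha t'$. By the Markov property, the total variation distance then does not decrease if we replace the time by $\alpha t'$. Finally, the open set $\Lambda_{p\mathbf 1_J/\alpha,\alpha t_1}$ contains $K$ and $J$, so we may add a neighbourhood of $J$ to $K$.

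After renaming, it is enough to prove the following under (C). If $\psi=\psi_n$ is supported in the interior of $J$ and $\kappa=\kappa_n\le(\log n)^{-16}$, then the total variation distance is $\lesssim\kappa$. Let $\E_s$ denote expectation when the $d_i$ have density $p_s=p-s\psi'$. We shall show that $|\frac{\dd}{\dd s}\E_s\Phi_t(d)|\lesssim\kappa$, uniformly in $s\in[0,1]$ and in $\mathcal A$.

\step2 A corrected transport field. Let $\phi=\psi/p_s$, so that $\|\phi\|_{C^1}\le C\kappa$. Integration by parts gives
\[
\frac{\dd}{\dd s}\E_s\Phi_t=\E_s\sum_i\phi(d_i)\,\partial_i\Phi_t .
\]
Proposition~\ref{prop:gradient} is not enough for $V_i=\phi(d_i)$, because $\sum_i\phi(d_i)/(z-d_i)$ has fluctuations of order $\sqrt n\,\kappa$. We remove them as follows.

Let $(P_l)$ be the orthonormal polynomials for the weight $\varpi(x)=R^2-x^2$ on $J$. These are Jacobi polynomials, and their $C^1(J)$ norms grow polynomially in $l$. Let $m=\lfloor\log^2n\rfloor$. Put $Z(f)=\int f\,\dd\mu_0^n-\int fp_s$, so that $\E_sZ(f)^2\le\|f\|_\infty^2/n$. Define
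\[
V_i=\phi(d_i)-\sum_{l=0}^mZ(\phi P_l)\,\frac{\varpi P_l}{p_s}(d_i).
\]
Then $|V|_\infty\lesssim\kappa$. As $\varpi$ vanishes at $\pm R$, we can integrate by parts in each $d_i$, and $\int_J(\varpi P_l)'=0$. This gives
\[
\E_s\sum_i\big(V_i-\phi(d_i)\big)\partial_i\Phi_t=\sum_{l=0}^m\E_s\Big[\Phi_t\Big\{nZ(\phi P_l)\,Z\Big(\frac{(\varpi P_l)'}{p_s}\Big)+\int\frac{(\phi P_l)'\,\varpi P_l}{p_s}\,\dd\mu_0^n\Big\}\Big].
\]
By the Cauchy-Schwarz inequality, this is $\lesssim\kappa$ in absolute value. It remains to bound $\E_s|V\cdot\nabla\Phi_t|$.

\step3 Conclusion. For $k\le m$, orthonormality gives
\[
\sum_iV_iP_k(d_i)-n\int\psi P_k=-n\sum_{l=0}^mZ(\phi P_l)\,Z\Big(\frac{\varpi P_lP_k}{p_s}\Big),
\]
and the right-hand side has absolute mean $\lesssim\kappa$. For $z\notin K$, the functions $\lambda\mapsto1/(z-\lambda)$ are holomorphic and uniformly bounded on a fixed neighbourhood of $J$. By Bernstein's theorem, each of them is within $Ce^{-cm}$ on $J$ of a combination of $P_0,\dots,P_m$ with bounded coefficients. Hence
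\[
\E_s\mathcal B(d,V)\lesssim\kappa+n\kappa e^{-cm}+n\sup_{\CC^+\setminus K}|G_\psi|\lesssim\kappa .
\]
The distribution functions of $p_s$ and $p$ differ by at most $\kappa$, and $p$ is bounded below on $J$. So, by the Dvoretzky-Kiefer-Wolfowitz inequality, $d$ is regular with probability at least $1-n^{-2}$. We apply Proposition~\ref{prop:gradient} when $d$ is regular. Otherwise \eqref{eq:smoothing} gives $|V\cdot\nabla\Phi_t|\lesssim n\kappa$. Altogether $\E_s|V\cdot\nabla\Phi_t|\lesssim\kappa$.\qed

\subsection{Construction of the alternatives}

The perturbations are obtained from the obstacle problem by duality. The compact sets
\[
K_j=\{z:\ |\Re z|\le j,\ |\Im z|\le v(\Re z)-1/j\}
\]
increase with $j$, and their interiors cover $\Lambda_p$. Let $\Omega_j=\{\Im z\ge0\}\setminus K_j$.

\begin{lem}\label{lem:dual}
Let $p$ be a continuous density, $b>0$, $x_0\in\Lambda_p\cap\R$ and $U_{p,b}(x_0)<\vartheta\le1$. There is $j>1/b$ such that, for every $N\ge j$, one can find holomorphic functions $g$ on $\{\Im z>-b\}$ and $g_1$ on $\{\Im z>-1/j\}$ with
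\[
|g|\le1,\qquad|g_1|\le e^{-N},\qquad\sup_{\Omega_j}|g-g_1|\le e^{-2N},\qquad|g(x_0)|\ge e^{-N\vartheta}.
\]
\end{lem}

\begin{proof}
Suppose not. For each $j>1/b$, there is then $N_j\ge j$ such that all bounded holomorphic $g$ and $g_1$ on the two half-planes satisfy
\[
|g(x_0)|\le e^{-N_j\vartheta}\max\Big(\sup|g|,\ e^{N_j}\sup|g_1|,\ e^{2N_j}\sup_{\Omega_j}|g-g_1|\Big).
\]
By the Hahn-Banach theorem, we can write
\begin{equation}\label{eq:HB}
g(x_0)=A_0g+A_1g_1+A_2(g-g_1),\qquad\|A_k\|\le e^{N_j(k-\vartheta)}.
\end{equation}
Here $A_0,A_1$ are linear forms on the two spaces of bounded holomorphic functions, and $A_2$ is a linear form on the bounded continuous functions on $\Omega_j$. Let $e_z(w)=1/(w-z)$ and
\[
W_j(z)=1-(x_0-z)A_2e_z,\qquad u_j=\vartheta+N_j^{-1}\log|W_j|.
\]
The function $W_j$ is holomorphic off the closure of $\Omega_j$, and $W_j(x_0)=1$ for large $j$. Taking $(g,g_1)=(0,e_z)$ in \eqref{eq:HB} gives $W_j(z)=1-(x_0-z)A_1e_z$ for $\Im z<-1/j$. Taking $(g,g_1)=(e_z,0)$ gives $W_j(z)=(x_0-z)A_0e_z$ for $\Im z<-b$.

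Each compact subset of $\cD_p$ stays at a distance bounded below from $\Omega_j$ for large $j$. So the subharmonic functions $u_j$ are locally uniformly bounded above on $\cD_p$. The three expressions of $W_j$ show that $\limsup_ju_j$ is at most $2$ on $\cD_p$, at most $1$ where $\Im z<0$, and at most $0$ where $\Im z<-b$. Its upper semicontinuous regularization $u$ is subharmonic \cite[Section 3.4]{Ransford} and obeys the same bounds. They extend to the boundary lines, since a half-plane is not thin at its boundary points. Thus $u$ is $b$-admissible and $u(x_0)\ge\vartheta$, a contradiction.
\end{proof}

\subsection{Conclusion: the lower bounds of Theorem~\ref{thm:main}}

The function $\frac{\sin^2x}{x^2}+\frac{\sin^2(x+1)}{(x+1)^2}$ has a compactly supported Fourier transform. Normalizing a sufficiently spread-out dilate of it, we get a smooth density $p_\circ$ with
\begin{equation}\label{eq:pcirc}
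|p_\circ|_{a,r}^2<L,\qquad p_\circ(x)\ge c/(1+x^2).
\end{equation}
The lower bound in (i), and the one in (ii) when $\theta_*=1$, come from the following lemma. Bounds of this type are classical (see \cite{IK} for band-limited densities and \cite{Schipper} for analytic ones). A proof for all $r$ is given in the Appendix.

\begin{lem}\label{lem:direct}
Even if $d_1,\dots,d_n$ are observed, the minimax risk over $\cS$ is at least $(1-o(1))(\log n/2a)^{1/r}/(\pi n)$.
\end{lem}

We turn to the remaining cases, that is, $r<1$, or $r=1$ and $\theta_*<1$.

\step1 Parameters. Fix $\epsilon\in(0,1/2)$, $p\in\cS$ and $x_0\in\Lambda_p\cap\R$, and let $N=(\frac12+\epsilon)\log n$.
\begin{itemize}
\item If $r=1$, we assume that $U_{p,a}(x_0)<1$. We take $b=a$, any $\vartheta\in(U_{p,a}(x_0),1]$, and $\rho=e^{-N\vartheta}/N$.
\item If $r<1$, we take any $\gamma\in(0,\frac\pi4\rad(x_0,\Lambda_p))$. By Lemma~\ref{lem:geometry}(iii), we can fix $b$ so small that $\vartheta=2b/\gamma$ satisfies $U_{p,b}(x_0)<\vartheta\le\epsilon$. We put $\Xi=2N/\gamma$ and $\rho=e^{-a\Xi^r}/N$.
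\end{itemize}
We shall prove that $\cR_n\ge c\rho^2$. Optimizing over $\epsilon$, $p$, $x_0$ and $\vartheta$ or $\gamma$ then gives (ii) and (iii).

Let $j,g,g_1$ be given by Lemma~\ref{lem:dual}, and $K=K_j$. Let $\bar p=(1-\alpha)p+\alpha p_\circ$, where $\alpha>0$ is so small that $K\subset\Lambda_{\bar p}$. The density $\bar p$ is smooth and satisfies \eqref{eq:pcirc}.

\step2 The perturbation. Let $f(z)=g(z)/(z+ib+i)^4$. By Cauchy's formula, $f$ is the Cauchy transform of the function $-\frac1\pi\Im f|_\R$, which has integral zero. Moreover $\|f\|_{[y]}\le C$ for all $y>-b$. Splitting the Fourier integral of $f$ at $2N/b$, we get
\begin{equation}\label{eq:bernstein}
\sup_\R|f^{(k)}|\le CN^k\big(\sqrt N\,\|f\|+e^{-2N}\big),\qquad k=0,1.
\end{equation}
In particular $\|f\|\ge ce^{-N\vartheta}/\sqrt N$. Put $\beta=\rho/\|f\|$ and $\delta=-\frac\beta\pi\Im f|_\R$. Then, by \eqref{eq:parseval},
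\[
\beta\le C\sqrt N\rho\,e^{N\vartheta}=o(n^\epsilon),\qquad\|\delta\|=\frac\rho{\pi\sqrt2},\qquad|\delta|_{b,1}\le C\beta .
\]
If $r=1$, this gives $|\delta|_{a,r}^2\le C/N$. If $r<1$, concavity gives $a|\xi|^r\le a\Xi^r+b(|\xi|-\Xi)_+$ for large $n$. Since $b\,\Xi=N\vartheta$, we get again
\[
|\delta|_{a,r}^2\le Ce^{2a\Xi^r}\big(\rho^2+e^{-2b\,\Xi}\beta^2\big)\le C/N.
\]
Thus $|\bar p+\delta|_{a,r}^2\le L$ for large $n$.

\step3 The perturbation cannot be detected. Write $\beta f=f_1+f_2$ with $f_1=\beta g_1/(z+ib+i)^4$. Let $F(z)=i\int_0^\infty f_2(z+is)\,\dd s$, so that $F'=-f_2$. We have $\beta e^{-N}=o(n^{-1/2})$ and $\beta e^{-2N}=o(n^{-1-\epsilon})$, and $\Omega_j$ is stable under upward translations. Hence
\begin{equation}\label{eq:small}
|f_1|+|f_1'|\le\frac{o(n^{-1/2})}{(1+|x|)^4}\ \text{ on }\R,\qquad|f_2|+|F|\le\frac{o(n^{-1-\epsilon})}{(1+|z|)^3}\ \text{ on }\Omega_j .
\end{equation}
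Let $\Psi=-\frac1\pi\Im F|_\R$, so that $G_\Psi=F$. Let $\psi=\chi\Psi$, where $\chi$ is a fixed smooth function with compact support, equal to $1$ near $K\cap\R$. By \eqref{eq:bernstein} and \eqref{eq:small}, $\|\psi\|_{C^2}\le C(N^{3/2}\rho+n^{-1/2})$.

By \eqref{eq:small}, the function $(1-\chi)\Psi$ and its derivative are bounded by $Cn^{-1-\epsilon}(1+|x|)^{-3}$. Its Cauchy transform is therefore $O(n^{-1-\epsilon})$ uniformly on $\CC^+$. So $G_\psi=F-G_{(1-\chi)\Psi}$ is $O(n^{-1-\epsilon})$ on $\CC^+\setminus K$. Since $\rho$ is smaller than every power of $1/\log n$, Theorem~\ref{thm:TV} applies to $\bar p$ and $\psi$.

Next, $\bar p-\psi'\ge\bar p/2$ for large $n$, and
\[
|\delta+\psi'|=\Big|\frac1\pi\Im f_1+\big((1-\chi)\Psi\big)'\Big|\le\frac{o(n^{-1/2})}{(1+|x|)^3}.
\]
By \eqref{eq:pcirc}, $\bar p+\delta$ is positive, hence belongs to $\cS$, and its $\chi^2$ divergence from $\bar p-\psi'$ is $o(1/n)$. Samples of size $n$ from these two densities are thus at total variation distance $o(1)$, and so are the resulting spectra.

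It follows that the distance between $\PP^n_{\bar p}$ and $\PP^n_{\bar p+\delta}$ tends to $0$. Le Cam's two-point argument gives $\cR_n\ge c\|\delta\|^2$, which ends the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Proofs of the technical lemmas}

\subsection{Proof of Lemma~\ref{lem:isolated}}

All constants are uniform in $\tau\in[t_1,t]$. We write $v=v_{p,\tau}$ and $\mu_\tau=p\boxplus\sigma_\tau$.

\step1 The limiting measure. By (C), there is $c_0>0$ such that $v\ge c_0$ on $[-R-c_0,R+c_0]$. The function $\int(x-\lambda)^{-2}p(\lambda)\dd\lambda$ is monotone on each side of $J$, so $\{v>0\}$ is an interval $(x_-,x_+)$, contained in $[-R-\sqrt t,R+\sqrt t]$. By \eqref{eq:vprime}, $(v^2)'\le-2c_0$ on $[R+c_0,x_+)$ and $(v^2)'\ge2c_0$ on $(x_-,-R-c_0]$. Hence $v(x)^2\ge c\min(x-x_-,x_+-x)$.

On $[x_-,x_+]$, the homeomorphism of Theorem~\ref{thm:biane} is Lipschitz, because $v^2$ is Lipschitz and $(x-\lambda)^2+v(x)^2\ge c_0^2$ for $\lambda\in J$. The support of $\mu_\tau$ is therefore an interval $[E_-,E_+]\subset[-R-2\sqrt t,R+2\sqrt t]$, on which its density is at least $c\min(E-E_-,E_+-E)^{1/2}$. Its length is bounded below, since the density is at most $1/(\pi\sqrt\tau)$. So, if $E$ is within $y$ of the support, then $\mu_\tau([E-2y,E+2y])\ge cy^{3/2}$ and
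\begin{equation}\label{eq:sqrt}
-\Im G_{\mu_\tau}(E+iy)\ge c\sqrt y.
\end{equation}

\step2 The eigenvalues. As $d$ is regular, $\mu_0^n$ and $p$ are the laws of two bounded variables at uniform distance at most $y^3$. Add to both the same free semicircular variable. This shows that the support of $\mu_0^n\boxplus\sigma_\tau$ lies within $y^3$ of $[E_-,E_+]$, and that $|G_{\mu_0^n\boxplus\sigma_\tau}-G_{\mu_\tau}|\le y$ on $\R+iy$.

We now use the theorem of Bandeira, Boedihardjo and van Handel \cite[Theorem 2.1]{BBvH}. For the matrix $D+H^n(\tau)$, it states that with probability at least $1-e^{-s^2}$, all the eigenvalues are within $C\sqrt\tau\,(n^{-1/4}(\log n)^{3/4}+n^{-1/2}s)$ of the support of $\mu_0^n\boxplus\sigma_\tau$. So, with probability at least $1-n^{-3}$, they are all within $y$ of $[E_-,E_+]$.

By Lemma~\ref{lem:fluct} at height $y/2$ and \eqref{eq:parseval}, we also have $|\Delta_\tau|\le y$ on $\R+iy$ with probability at least $1-n^{-3}$. On the intersection of these two events, \eqref{eq:sqrt} gives
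\[
\frac1n\sum_j\frac1{(\lambda_i-\lambda_j)^2+y^2}=-\frac1y\Im G_{\mu^n_\tau}(\lambda_i+iy)\ge\frac c{\sqrt y}-2\ge\log^2n
\]
for large $n$.\qed

\subsection{Proof of Lemma~\ref{lem:direct}}

Fix $R>0$ and a small $\epsilon>0$. Let $e$ be a Meyer scaling function: a real Schwartz function with $\int e=1$, whose integer translates are orthonormal and whose Fourier transform is supported in $[-(1+\epsilon)\pi,(1+\epsilon)\pi]$. Put
\[
m=\frac1{(1+\epsilon)\pi}\Big(\frac{(1-\epsilon)\log n}{2a}\Big)^{1/r},\qquad e_k(x)=\sqrt m\,e(mx-k),\qquad p_\alpha=p_\circ+\sum_{|k|\le Rm}\alpha_k\Big(e_k-\frac{p_\circ}{\sqrt m}\Big),
\]
where $|\alpha_k|\le n^{-1/2}\log n$. Then $\int p_\alpha=1$ and $|p_\alpha-p_\circ|_{a,r}\lesssim n^{-\epsilon/2}$. Since $|e_k(x)|\le C\sqrt m/(1+x^2)$, \eqref{eq:pcirc} shows that $p_\alpha/p_\circ\to1$ uniformly. So $p_\alpha\in\cS$ for large $n$.

By dominated convergence, the Fisher information of one observation about $\alpha_k$ is $(1+o(1))/p_\circ(k/m)$, uniformly in $k$ and $\alpha$. The derivative of $\langle p_\alpha,e_k\rangle$ in $\alpha_k$ is $1+O(1/m)$. Give the $\alpha_k$ independent squared-cosine priors on their range; these have Fisher information $\pi^2n/\log^2n=o(n)$. We apply Bessel's inequality, and then the van Trees inequality \cite{GL} to each coordinate. The Bayes risk of any estimator $\widehat p$ is at least
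\[
\sum_{|k|\le Rm}\E\langle\widehat p-p_\alpha,e_k\rangle^2\ge\frac{1-o(1)}n\sum_{|k|\le Rm}p_\circ(k/m)=(1-o(1))\,\frac mn\int_{-R}^Rp_\circ .
\]
We conclude by letting $R\to\infty$ and $\epsilon\to0$.\qed

\end{document}
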